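\documentclass{amsart}

\title{Morphisms between diamonds of rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\para}{\subsection{}}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
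\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dia}{\lozenge}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\begin{abstract}
  We study morphisms of v-sheaves from the diamond of a seminormal $p$-adic
  rigid analytic variety to the diamond of an analytic adic space, with no
  compatibility imposed on the structure maps to $\Spd \zp$. Such a morphism
  either factors through the base field or is a Frobenius twist of a morphism of
  adic spaces, and therefore a variety of positive dimension is determined by
  its diamond. We also prove that a morphism out of a product such as $\Spd \qp
  \times \Spd \qp$ factors through one of the projections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be an analytic adic space over $\zp$. Scholze \cite{Sch17} attaches to
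$Y$ a diamond $Y^\dia$, which is a sheaf on perfectoid spaces of characteristic
$p$, together with a structure map
\[
  \sigma_Y \colon Y^\dia \to \Spd \zp.
\]
For a seminormal rigid analytic variety, no information is lost as long as the
structure map is retained.

\begin{theorem}[\cite{KL19}, \cite{HK24}, \cite{Kim25}] \label{Thm:FullFaith}
  Let $X$ be a seminormal rigid analytic variety over a nonarchimedean field $K
  \supseteq \qp$. Then $g \mapsto g^\dia$ is a bijection
  \[
    \Hom_{\Spa \zp}(X, Y) \xrightarrow{\cong} \Hom_{\Spd \zp}(X^\dia, Y^\dia).
  \]
\end{theorem}

\begin{proof}
  The affinoid opens of $X$ are v-complete by \cite[Theorem~8.2.3]{KL19} or
  \cite[Theorem~10.3]{HK24}, so that \cite[Lemma~9.8]{Kim25} applies. For
  morphisms of varieties over $K$, see also \cite[Proposition~10.2.3]{SW20}.
\end{proof}

Once the structure map is forgotten, there are two familiar sources of further
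morphisms. One is the absolute Frobenius $\phi$, an automorphism of every
v-sheaf. The other is tilting: all untilts of a given perfectoid space have the
same diamond, and even the untilts of an algebraically closed field need not be
isomorphic \cite{KT18}. Every rigid analytic variety is locally a quotient of a
perfectoid space, so some of this flexibility could conceivably survive in the
quotient.

\begin{question} \label{Que:Main}
  What are the morphisms of v-sheaves $X^\dia \to Y^\dia$? In particular, does
  the diamond $X^\dia$ by itself determine the rigid analytic variety $X$?
\end{question}

The same question can be asked for products such as $\Spd \qp \times \Spd \qp$,
over which the moduli spaces of shtukas with several legs are defined
\cite{SW20}. We have not seen it formulated as a conjecture, and the results we
know of concern special cases. Fargues--Fontaine
\cite[Proposition~10.1.1]{FF18} prove that the Galois group of a $p$-adic field
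has only one finite orbit on the closed points of their curve, which is the main
content of the question for a point over such a field. Berger--Rozensztajn
\cite{BR22} compute the commutant of $\zp^\times$ acting on the tilt of the
cyclotomic field. Kim \cite[Proposition~10.8]{Kim25} considers a family of local
Shimura varieties over a product of two copies of $\Spd$ of a $p$-adic field,
and shows that its maps to rigid analytic varieties, when they lie over the
second projection, are controlled by their restriction to the diagonal.

\subsection{Statement of main theorems}
Throughout, $Y$ is an analytic adic space over $\zp$, of any characteristic,
which is separated in the sense of \ref{Par:Separated}. Our first result answers
Question~\ref{Que:Main} relative to an arbitrary base field.

\begin{maintheorem}[Theorem~\ref{Thm:General}] \label{Main:General}
  Let $X$ be a geometrically connected seminormal rigid analytic variety over a
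  nonarchimedean field $K \supseteq \qp$, and let $f \colon X^\dia \to Y^\dia$
  be a morphism of v-sheaves. Then either $f$ factors through $\Spd K$, or $f =
  g^\dia \circ \phi^n$ for a unique integer $n$ and a unique morphism of adic
  spaces $g \colon X \to Y$.
\end{maintheorem}

It follows that if $X$ has positive dimension, then $X^\dia$ determines the adic
space $X$, and $X^\dia$ is not the diamond of any variety in characteristic $p$,
see Corollary~\ref{Cor:Reconstruction}. Over a discretely valued field with
perfect residue field, the first alternative produces nothing new.

\begin{maintheorem}[Theorem~\ref{Thm:Discrete}] \label{Main:Discrete}
  Assume in addition that $K$ is discretely valued with perfect residue field.
  Then $(n, g) \mapsto g^\dia \circ \phi^n$ is a bijection
  \[
    \ZZ \times \Hom_{\Spa \zp}(X, Y) \xrightarrow{\cong} \Hom(X^\dia, Y^\dia).
  \]
\end{maintheorem}

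For a perfect field $k$ of characteristic $p$, we call $X$ a
\textit{$W(k)$-variety} when it is a smooth and geometrically connected rigid
analytic variety over a finite totally ramified extension of $W(k)[1/p]$. Its
diamond then lies over $\Spd k$, and we abbreviate $\times_{\Spd k}$ to
$\times_k$. For $k = \fp$ this is the absolute product.

\begin{maintheorem}[Theorem~\ref{Thm:Products}] \label{Main:Products}
  Let $X_1, \dotsc, X_r$ be $W(k)$-varieties. Every morphism of v-sheaves
  \[
    X_1^\dia \times_k \dotsb \times_k X_r^\dia \to Y^\dia
  \]
  is equal to $g^\dia \circ \phi^n \circ \pr_i$ for a unique index $i$, integer
  $n$, and morphism of adic spaces $g \colon X_i \to Y$.
\end{maintheorem}

As a consequence, such a product determines its factors up to order, and the
automorphism group of $(\Spd \qp)^r$ is the group $\ZZ^r \rtimes S_r$ generated
by partial Frobenii and permutations, see Corollary~\ref{Cor:Factorization}. We
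also show that for $r \ge 2$, no nonempty open subset of the product is the
diamond of an analytic adic space.

All three theorems rest on the following statement and its arithmetic variant.
It says that vector bundles for the structure sheaf of a different untilt behave
like vector bundles with an integrable connection.

\begin{maintheorem}[Theorem~\ref{Thm:Sections}] \label{Main:Sections}
  Let $C_1$ and $C_2$ be two untilts of an algebraically closed nonarchimedean
  field $C$ that are not Frobenius twists of each other, where $C_1$ has
  characteristic zero. Let $X$ be a smooth connected rigid analytic variety over
  $C_1$, and let $\OO_2$ be the v-sheaf of rings on $X^\dia$ given by untilting
  over $C_2$. Then a section of an $\OO_2$-vector bundle that vanishes at one
  point of $X(C_1)$ is zero.
\end{maintheorem}

\begin{remark}
  Theorem~\ref{Main:General} is false in characteristic $p$, where $X^\dia$ is
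  represented by the perfection of $X$ and can be untilted. We do not classify
  the morphisms $\Spd K \to Y^\dia$ for a general field $K$. For perfectoid $K$
  they are by definition the morphisms from untilts of $\Spa K^\flat$ to $Y$.
\end{remark}

\subsection{Outline of the proof}
Consider the setting of Theorem~\ref{Main:Sections}. Locally, $X^\dia$ is the
quotient by $\zp^d$ of a perfectoid space that is \'{e}tale over a perfectoid
torus, and the group multiplies the coordinates by powers of $\epsilon = (1,
\zeta_p, \zeta_{p^2}, \dotsc) \in C$. In $C_1$ we have $\epsilon^\sharp = 1$, and
this is why there are many invariant functions. In $C_2$ the element
$\epsilon^\sharp$ is not a root of unity, so that the orbits remain infinite at
every finite level of the untilted tower. A section of a vector bundle satisfies
a linear difference equation. The method of Tate and Sen brings the solution
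down to finite level, where it cannot vanish on an infinite orbit in a closed
disc without being zero. The decompletion argument is a version of those in
\cite{Tat67}, \cite{Sen80}, \cite{CC98}, \cite{BC08}, and the interpretation of
the group action through $q$-difference operators is familiar from \cite{BMS18}.

Now let $f \colon X^\dia \to Y^\dia$ be a morphism. The map $\sigma_Y \circ f$
is a family of untilts parametrized by $X^\dia$, and the locus where it equals
$C_2$ is the zero locus of a section of an $\OO_2$-line bundle. So the family is
constant as soon as it takes the value $C_2$ at one point. A second application
of Theorem~\ref{Main:Sections}, to the pullbacks of functions on $Y$, shows that
$f$ is then constant as well.

For a $W(k)$-variety $X$, the same reasoning applies to $X^\dia \times_k \Spa
C$, where $\epsilon$ becomes one more coordinate, moved by the cyclotomic Galois
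group. We deduce Theorem~\ref{Main:Products} by applying this to the fibers of
the projections.

\subsection{Outline of paper}
Section~\ref{Sec:Preliminaries} collects facts about untilts.
Section~\ref{Sec:Difference} treats difference equations in one variable. In
Section~\ref{Sec:Bundles} we describe toric charts and prove
Theorem~\ref{Main:Sections}. Theorems~\ref{Main:General} and~\ref{Main:Discrete}
are proved in Section~\ref{Sec:Morphisms}, and Theorem~\ref{Main:Products} in
Section~\ref{Sec:Products}.

\subsection{Conventions and notations}
\begin{itemize}
  \item A nonarchimedean field is complete for a nontrivial absolute value with
    $\abs{p} < 1$. We write $\Spa K$ for $\Spa(K, \mathcal{O}_K)$. A rigid
    analytic variety over $K$ is a separated adic space locally of finite type
    over $\Spa K$.
  \item The letter $C$ always denotes an algebraically closed nonarchimedean
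    field of characteristic $p$. A geometric point is a map from some $\Spa C$,
    and so has rank one. For a v-sheaf $Z$ over $\Spa C$, we write $Z(C)$ for
    the set of sections of $Z \to \Spa C$.
  \item All v-sheaves are small. Connected spaces are nonempty.
\end{itemize}

\section{Preliminaries} \label{Sec:Preliminaries}

\para \label{Par:Untilts}
An \textit{untilt} of a v-sheaf $Z$ is a morphism $u \colon Z \to \Spd \zp$. It
assigns to every perfectoid space $S \to Z$ an untilt $S^\sharp$, and $S \mapsto
\OO(S^\sharp)$ is a v-sheaf of rings $\OO_u$ on $Z$. For $S = \Spa(R, R^+)$, the
untilt is determined by the kernel of
\[
  \theta_u \colon W(R^+) \twoheadrightarrow R^{\sharp+}.
\]
This kernel is generated by a primitive element $\xi_u = [\xi_{u,0}] + p \cdot
(\text{unit})$ with $\xi_{u,0}$ topologically nilpotent, see
\cite[Section~6.2]{SW20}. If one primitive element divides another, then the two
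generate the same ideal. Hence two untilts $u, u^\prime$ agree on $S$ if and
only if $\theta_{u^\prime}(\xi_u) = 0$.

The absolute Frobenius commutes with every morphism of v-sheaves. We call
\[
  u^{(n)} = u \circ \phi^n = \phi^n \circ u, \quad n \in \ZZ,
\]
the \textit{Frobenius twists} of $u$. They correspond to the elements
$\phi^n(\xi_u)$.

\para \label{Par:Radius}
We identify the points of $S^\sharp$ and $S$, as well as their value groups, so
that $\abs{x^\sharp} = \abs{x}$. The absolute value of $p$ in the untilt $u$ is
then $\abs{\xi_{u,0}}$. For a pseudo-uniformizer $\varpi \in R$, we obtain a
continuous function
\[
  \lambda_u = \frac{\log \abs{\xi_{u,0}}}{\log \abs{\varpi}} \colon \abs{S} \to
  (0, \infty],
\]
evaluated at a point through its rank one generization. It is finite where $u$
has characteristic zero, and $\lambda_{u^{(n)}} = p^n \lambda_u$. If $u^\prime$
is an untilt of characteristic zero, then $\lambda_u / \lambda_{u^\prime}$ does
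not depend on $\varpi$, and so defines a continuous function on $\abs{Z}$. In
particular, the Frobenius twists of $u^\prime$ are distinct at every point.

\para \label{Par:Separated}
We say that an analytic adic space $Y$ over $\zp$ is \textit{separated} when
$Y^\dia$ is a separated v-sheaf, see \cite[Definition~10.7]{Sch17}. This means
that the equalizer of any two maps $Z \to Y^\dia$ is the subsheaf given by a
closed subset of $\abs{Z}$. The v-sheaf $\Spd \zp$ has this property by
\ref{Par:Untilts}. So does $Y^\dia$ for affinoid $Y$, as the equalizer is again
cut out by functions, and hence so does the diamond of any rigid analytic
variety. Two maps to a separated v-sheaf are equal if they agree on a dense set
of geometric points.

\para \label{Par:Torus}
Fix $C$, and let
\[
  T = \Spa(C\langle z^{\pm 1/p^\infty} \rangle, \mathcal{O}_C\langle z^{\pm
  1/p^\infty} \rangle)
\]
be the perfectoid unit circle. For $\rho \in \abs{C^\times}$ with $\rho < 1$, we
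have the connected open subgroup
\[
  D_\rho = \lbrace \abs{z - 1} \le \rho \rbrace \subseteq T.
\]
On $D_\rho$ the power $z^b$ is defined for every $b \in \qp$, and for $b \in p^m
\zp^\times$ it satisfies $\abs{z^b - 1} = \abs{z - 1}^{p^m}$. We write $D^\ast =
\bigcup_\rho D_\rho \setminus \lbrace 1 \rbrace$ for the punctured open disc.

The space $T^n$ is the perfection of a smooth rigid analytic variety over $C$,
and perfection changes neither the topological space nor the \'{e}tale site.
Therefore any perfectoid space $V$ that is \'{e}tale over $T^n$ is locally
connected, the subset $V(C)$ is dense, and each point of $V(C)$ has an open
neighborhood that maps isomorphically onto a translate of some $D_\rho^n$.

\para \label{Par:Epsilon}
For $\epsilon \in D^\ast(C)$, the element
\[
  \xi_\epsilon = 1 + [\epsilon^{1/p}] + \dotsb + [\epsilon^{1/p}]^{p-1} \in
  W(\mathcal{O}_C)
\]
is primitive and defines an untilt $u_\epsilon$ of $C$ of characteristic zero.

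\begin{lemma} \label{Lem:RootOfUnity}
  Let $C^\sharp$ be an untilt of $C$, and let $\epsilon \in D^\ast(C)$. Then
  $\epsilon^\sharp \in C^\sharp$ is a root of unity if and only if $C^\sharp$ is
  a Frobenius twist of $u_\epsilon$.
\end{lemma}

\begin{proof}
  If $\theta(\phi^n(\xi_\epsilon)) = 0$, then $(\epsilon^{p^n})^\sharp = 1$.
  Conversely, assume that $\epsilon^\sharp$ is a root of unity. It has $p$-power
  order because it is a principal unit. As $\epsilon \neq 1$, there is an $n \in
  \ZZ$ with $(\epsilon^{p^n})^\sharp = 1$ and $(\epsilon^{p^{n-1}})^\sharp \neq
  1$. Then $\theta(\phi^n(\xi_\epsilon)) = 0$.
\end{proof}

\section{Interlude: difference equations on the perfectoid disc}
\label{Sec:Difference}

In this section we fix an untilt $C^\sharp$ of $C$, which is allowed to have
characteristic $p$. For a perfectoid space $V$ over $C$, we denote by $V^\sharp$
its untilt over $C^\sharp$. We write $y^a = (z^a)^\sharp$.

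\begin{lemma} \label{Lem:Identity}
  Let $V$ be a connected perfectoid space that is \'{e}tale over $T^n$. If a
  section $s$ of a vector bundle on $V^\sharp$ vanishes on a nonempty open
  subset, then $s = 0$.
\end{lemma}

\begin{proof}
  We need to see that the interior of the zero locus is closed. Since $V$ is
  locally connected, we may therefore assume that the bundle is trivial and that
  $V \to T^n$ is a composition of rational open embeddings and finite \'{e}tale
  maps.

  Let $\mathbb{T}_m$ be the rigid analytic unit torus over $C^\sharp$ with
  coordinates $y_i^{1/p^m}$. For large $m$, the map $V^\sharp \to (T^n)^\sharp$
  is the pullback of a map $V_m \to \mathbb{T}_m$ of the same kind, and
  $\abs{V^\sharp} = \varprojlim \abs{V_m}$, see \cite[Section~7]{Sch12}.
  Rational localizations and finite \'{e}tale extensions commute with completed
  tensor products and preserve perfectoid Tate rings, and hence
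  \begin{equation} \label{Eq:Decomposition}
    \OO(V^\sharp) = \OO(V_m) \mathbin{\hat{\otimes}}_{\OO(\mathbb{T}_m)}
    \OO((T^n)^\sharp) = \mathop{\widehat{\bigoplus}}_{a} \OO(V_m) \cdot y^a,
  \end{equation}
  where $a$ runs over $(\ZZ[1/p] \cap [0, p^{-m}))^n$. The same holds over each
  rational open subset of $V_m$.

  After enlarging $m$, the section $s$ vanishes on the preimage of a nonempty
  rational open subset of $V_m$. All of its coefficients in
  \eqref{Eq:Decomposition} vanish on that subset. The affinoid $V_m$ is smooth,
  and it is connected because $V^\sharp \to V_m$ is surjective. Therefore the
  coefficients are zero.
\end{proof}

\begin{proposition} \label{Prop:Difference}
  Let $\epsilon \in D_\rho(C)$ and $c \in 1 + p^2 \zp$, and let $\gamma$ be the
  automorphism $z \mapsto \epsilon z^c$ of $D_\rho$. Let $s \in
  \OO(D_\rho^\sharp)^n$ be a vector satisfying
  \[
    (\gamma^{p^N})^\ast s = h_N s
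  \]
  for a sequence of matrices $h_N \in \GL_n(\OO(D_\rho^\sharp))$ that converges
  to $1$. If $\epsilon^\sharp$ is not a root of unity and $s(1) = 0$, then $s =
  0$.
\end{proposition}

\begin{proof}
  We begin by moving to a disc of convenient size. Choose $j \ge 0$ so that
  $\abs{\epsilon^{1/p^j} - 1} > \abs{p}$, and define $0 < \delta < 1$ by
  $\delta^p = \abs{\epsilon^{1/p^j} - 1}$. Fix $r \in \abs{C^\times}$ with
  $\delta^{p-1} < r < 1$. As $(z-1)^\sharp \equiv y - 1$ modulo $p$ and $r >
  \abs{p}$, the space $D_r^\sharp$ is the preimage of the closed disc $\abs{y -
  1} \le r$. Let $A$ be the Tate algebra of this disc, with its Gauss norm. By
  \eqref{Eq:Decomposition} we have
  \[
    R = \OO(D_r^\sharp) = A \oplus M, \quad M = \mathop{\widehat{\bigoplus}}_{a
    \in \ZZ[1/p] \cap (0,1)} A \cdot y^a.
  \]
  The norm $\norm{\sum_a f_a y^a} = \max_a \norm{f_a}$ is submultiplicative and
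  defines the topology of $R$. For $b \in \zp$ the element $y^b$ is given by the
  binomial series, so it is a unit of $A$ with $\norm{y^b - 1} \le r$ that
  depends continuously on $b$.

  We have $\gamma^{p^N}(z) = \epsilon^{e_N} z^{c^{p^N}}$, where $e_N = 1 + c +
  \dotsb + c^{p^N - 1} \in p^N \zp^\times$. For large $N$, the map $z \mapsto
  z^{p^{N+j}}$ is an open embedding $D_r \hookrightarrow D_\rho$, and under it
  $\gamma^{p^N}$ corresponds to the automorphism
  \[
    z \mapsto (\epsilon^{1/p^j})^{e_N/p^N} z^{c^{p^N}}
  \]
  of $D_r$. The pullbacks of the $h_N$ converge to $1$ in $\GL_n(R)$, because
  pulling back does not increase the spectral norm. By Lemma~\ref{Lem:Identity},
  it is enough to show that the pullback of $s$ is zero for one $N$. Taking $N$
  large and renaming, we are reduced to the following situation. The
  automorphism $\gamma(z) = \epsilon z^c$ acts on $D_r$, the element
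  $\epsilon^\sharp$ is not a root of unity, $s \in R^n$ satisfies $s(1) = 0$ and
  $\gamma^\ast s = hs$, and
  \[
    \abs{\epsilon - 1} = \delta^p, \quad \eta = \norm{h - 1} < \delta, \quad
    \norm{y^b - 1} \le \delta^p \text{ for all } b \in p^{-1}(c-1)\zp.
  \]
  Since $\delta^p > \abs{p}$, we have $\abs{(\epsilon^b)^\sharp - 1} \le
  \delta^p$ for $b \in \zp$, and $\abs{(\epsilon^b)^\sharp - 1} = \delta$ for $b
  \in p^{-1} \zp^\times$.

  We claim that $\gamma^\ast - 1$ is bijective on $M$, and that its inverse has
  norm at most $\delta^{-1}$. The operator $\gamma^\ast$ is an isometry of $R$.
  It preserves $A$, and it carries $A y^a$ onto $A y^{a^\prime}$, where
  $a^\prime \equiv ca$ modulo $\zp$. So for each $m \ge 1$ it preserves the sum
  $M_m$ of the finitely many $A y^a$ for which $a$ has denominator exactly
  $p^m$. Put $\tau = \gamma^{p^{m-1}}$ and write $\tau(z) = \epsilon^e
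  z^{c^\prime}$, where $e \in p^{m-1} \zp^\times$ and $c^\prime - 1 \in p^{m-1}
  (c-1) \zp$. For $f \in A$ and such an $a$, we have
  \[
    \tau^\ast(f y^a) = (\epsilon^{ea})^\sharp \cdot y^{a(c^\prime - 1)} \cdot
    \tau^\ast(f) \cdot y^a.
  \]
  Here $\abs{(\epsilon^{ea})^\sharp - 1} = \delta$ and $\norm{y^{a(c^\prime -
  1)} - 1} \le \delta^p$. Moreover $\norm{\tau^\ast y - y} \le \delta^p$, which
  gives $\norm{\tau^\ast f - f} \le \delta^p r^{-1} \norm{f}$. As $\delta^p
  r^{-1} < \delta$, the operator $\tau^\ast - 1$ on $A y^a$ is the sum of a
  scalar of absolute value $\delta$ and an operator of smaller norm. Thus it has
  an inverse of norm $\delta^{-1}$. On $M_m$ we then have
  \[
    (\gamma^\ast - 1)^{-1} = (1 + \gamma^\ast + \dotsb + (\gamma^\ast)^{p^{m-1}
    - 1}) (\tau^\ast - 1)^{-1},
  \]
  and the claim follows because $M$ is the completed orthogonal sum of the
  $M_m$.

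  Next, we change the basis so that $h$ has entries in $A$. Write $h = 1 + f +
  x$, where $f$ has entries in $A$ and $x$ has entries in $M$, and set $w =
  (\gamma^\ast - 1)^{-1} x$. Then $\norm{w} \le \delta^{-1} \norm{x} < 1$.
  Replacing $s$ with $(1 + w)^{-1} s$ replaces $h$ with
  \[
    (1 + \gamma^\ast w)^{-1} h (1 + w) = 1 + f + (1 + \gamma^\ast w)^{-1}
    \bigl( (f + x) w - (\gamma^\ast w) f \bigr).
  \]
  The last term has norm at most $\eta \delta^{-1} \norm{x}$. So the new matrix
  is again within $\eta$ of the identity, and the norm of its component in $M$
  has been multiplied by at most $\eta \delta^{-1} < 1$. The process therefore
  converges, and we may assume that $h$ has entries in $A$ and $\norm{h - 1} \le
  \eta$. The condition $s(1) = 0$ is unaffected.

  The component $s_M \in M^n$ of $s$ now satisfies $(\gamma^\ast - 1) s_M = (h -
  1) s_M$. This gives $\delta \norm{s_M} \le \eta \norm{s_M}$, and hence $s \in
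  A^n$. The equation $\gamma^\ast s = hs$ shows that $s$ vanishes at
  $\gamma^m(1)$ for every $m \ge 0$. The $y$-coordinates of these points are
  \[
    (\epsilon^\sharp)^{1 + c + \dotsb + c^{m-1}},
  \]
  and they are pairwise distinct because $\epsilon^\sharp$ is not a root of
  unity. A nonzero element of $A$ has finitely many zeros, and so $s = 0$.
\end{proof}

\section{Vector bundles over a constant untilt} \label{Sec:Bundles}

\para \label{Par:Settings}
We treat two settings at once. In each, there is a v-sheaf $Z \to \Spa C$ with
an untilt $\sigma$ of characteristic zero.
\begin{itemize}
  \item In the \textit{geometric case}, $X$ is a smooth connected rigid analytic
    variety over an untilt of $C$ of characteristic zero, and we set $Z =
    X^\dia$ and $\sigma = \sigma_X$.
  \item In the \textit{arithmetic case}, $X$ is a $W(k)$-variety, we are given a
    map $\Spa C \to \Spd k$, and we set $Z = X^\dia \times_k \Spa C$ and $\sigma
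    = \sigma_X \circ \pr_1$.
\end{itemize}
We call a map out of an open subsheaf of $Z$ \textit{constant} when it factors
through $\Spa C$. The untilt $\sigma$ is constant in the geometric case.

\para \label{Par:Charts}
Let $d = \dim X$. Locally, $X$ has an \'{e}tale map to the $d$-dimensional unit
torus, which in the arithmetic case we take to be defined over $W(k)[1/p]$. We
pull back the perfectoid cover obtained by adjoining all $p$-power roots of
unity and of the coordinates, as in \cite[Section~4]{Sch13}. The tilt of the
cyclotomic extension of $W(k)[1/p]$ is $k((t^{1/p^\infty}))$ with $1 + t = (1,
\zeta_p, \dotsc)$, and
\[
  \Spa k((t^{1/p^\infty})) \times_k \Spa C \cong D^\ast
\]
through the coordinate $z_0 = 1 + t$, cf.\ \cite{Wei17}. It follows that $Z$ is
covered by open subsheaves $U$ admitting a $\underline{\Gamma}$-torsor
$\tilde{U} \to U$, where $\tilde{U}$ is a perfectoid space with a
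$\Gamma$-equivariant \'{e}tale map
\[
  (z_0, z_1, \dotsc, z_d) \colon \tilde{U} \to \Omega \times T^d.
\]
In the geometric case, $\Omega$ is the single point $(1, \zeta_p, \dotsc) \in
D^\ast(C)$ and $\Gamma = \zp^d$. In the arithmetic case, $\Omega = D^\ast$ and
$\Gamma = \zp^d \rtimes \zp^\times$. An element $(a_i) \in \zp^d$ fixes $z_0$
and acts by $z_i \mapsto z_0^{a_i} z_i$ for $i \ge 1$, while $c \in \zp^\times$
acts by $z_0 \mapsto z_0^c$ and fixes the other coordinates. At a point of
$\tilde{U}(C)$, the untilt $\sigma$ is the untilt $u_{z_0}$ of
\ref{Par:Epsilon}.

The maps $\tilde{U} \to U$ are open, and they are surjective on $C$-points. By
\ref{Par:Torus}, the space $\abs{Z}$ is locally connected and $Z(C)$ is dense in
it.

\begin{definition}
  Let $u_0$ be an untilt of $C$. A point $x \in Z(C)$ is \textit{off the
  diagonal} for $u_0$ when $u_0$ is not a Frobenius twist of $\sigma(x)$.
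\end{definition}

By Lemma~\ref{Lem:RootOfUnity}, this means that $z_0^\sharp$, formed in the
untilt $u_0$, is not a root of unity at a lift of $x$.

\begin{lemma} \label{Lem:OffDiagonal}
  In the arithmetic case, for every untilt $u_0$ of $C$, each nonempty open
  subsheaf of $Z$ has a point off the diagonal. In particular, $\sigma$ is not
  constant on any nonempty open subsheaf.
\end{lemma}

\begin{proof}
  On the preimage of the open subsheaf in a suitable chart, the coordinate $z_0$
  takes every value in some coset $\epsilon D_\rho(C)$. Choose $\epsilon^\prime
  \in D^\ast(C)$ for which $(\epsilon^\prime)^\sharp$ is not a root of unity.
  After raising it to a power of $p$, it lies in $D_\rho(C)$. At most one of
  $\epsilon^\sharp$ and $(\epsilon \epsilon^\prime)^\sharp$ is a root of unity.
\end{proof}

\begin{theorem} \label{Thm:Sections}
  Let $W \subseteq Z$ be a connected open subsheaf, and let $u_0$ be an untilt
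  of $C$, regarded as a constant untilt of $W$. Let $\mathscr{E}$ be a v-locally
  free $\OO_{u_0}$-module of finite rank on $W$. If a section $s$ of
  $\mathscr{E}$ vanishes at a point $x \in W(C)$ that is off the diagonal for
  $u_0$, then $s = 0$.
\end{theorem}

\begin{proof}
  All untilts in this proof are taken with respect to $u_0$. We first show that
  $s$ vanishes near $x$. Choose a chart $\tilde{U} \to U$ with $x \in U
  \subseteq W$, and a lift $\tilde{x} \in \tilde{U}(C)$ with coordinates $x_0,
  \dotsc, x_d$. The pullback of $\mathscr{E}$ is a vector bundle on
  $\tilde{U}^\sharp$ in the analytic topology by \cite[Lemma~17.1.8]{SW20}. Let
  $I$ be $\lbrace 1, \dotsc, d \rbrace$ in the geometric case and $\lbrace 0,
  \dotsc, d \rbrace$ in the arithmetic case. By \ref{Par:Torus}, there is an
  open neighborhood
  \[
    P \cong \prod_{i \in I} x_i D_\rho
  \]
  of $\tilde{x}$ over which $\mathscr{E}$ is trivial. The $p$-power roots of
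  unity form a closed subset of $C^\sharp$, so after decreasing $\rho$, the
  element $z_0^\sharp$ is not a root of unity at any point of $P(C)$.

  Because $P$ is quasi-compact, it is stable under an open subgroup
  $\Gamma^\prime \subseteq \Gamma$. In a trivialization, the descent datum of
  $\mathscr{E}$ over $\underline{\Gamma^\prime} \times P$ is a continuous
  function $h \colon \Gamma^\prime \to \GL_n(\OO(P^\sharp))$ with $h(1) = 1$,
  and $s$ is a vector satisfying $\gamma^\ast s = h(\gamma) s$.

  Suppose that $s$ vanishes at $w = (w_0, \dotsc, w_d) \in P(C)$, and let $i \in
  I$. We claim that $s$ vanishes on the slice through $w$ on which only $z_i$
  varies. Identify the slice with $D_\rho$ through $z = z_i / w_i$.
  \begin{itemize}
    \item If $i \ge 1$, take a nonzero $a$ in the $i$-th factor of $\zp^d$ that
      lies in $\Gamma^\prime$. It preserves the slice and acts on it by $z
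      \mapsto w_0^a z$.
    \item If $i = 0$, take an element $c \neq 1$ of $(1 + p^2 \zp) \cap
      \Gamma^\prime$. It preserves the slice and acts on it by $z \mapsto
      w_0^{c-1} z^c$.
  \end{itemize}
  Neither $(w_0^a)^\sharp$ nor $(w_0^{c-1})^\sharp$ is a root of unity. Writing
  $\gamma$ for the chosen element, the claim is
  Proposition~\ref{Prop:Difference} with $h_N$ the restriction of
  $h(\gamma^{p^N})$.

  Starting from $\tilde{x}$ and varying one coordinate at a time, we find that
  $s$ vanishes on the dense subset $P(C)$. It then vanishes at all points of
  $P$, and so $s \vert_P = 0$ because perfectoid rings are uniform.

  Let $W_0 \subseteq W$ be the largest open subsheaf on which $s$ is zero. We
  have shown that it is nonempty. Given a point in its closure, choose a
  connected open subset $V$ of a chart whose image lies in $W$ and contains the
  point. The image is open, so the preimage of $W_0$ in $V$ is nonempty, and
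  Lemma~\ref{Lem:Identity} gives $s \vert_V = 0$. This shows that $W_0$ is
  closed, and therefore $W_0 = W$.
\end{proof}

We record a topological fact needed in the arithmetic case.

\begin{lemma} \label{Lem:Connected}
  Let $X$ be a $W(k)$-variety and let $S$ be a v-sheaf over $\Spd k$. The
  projection $\pi \colon X^\dia \times_k S \to S$ is open and is surjective as a
  map of v-sheaves. If $S$ is connected, then so is $X^\dia \times_k S$. If $S$
  is affinoid perfectoid with pseudo-uniformizer $\varpi$, then
  $\lambda_{\sigma_X}$ takes arbitrarily small and arbitrarily large values on
  every fiber of $\abs{\pi}$.
\end{lemma}

\begin{proof}
  Let $K$ be the totally ramified extension over which $X$ is geometrically
  connected, and factor $\pi$ as
  \[
    X^\dia \times_k S \to \Spd K \times_k S \to S.
  \]
  The first map is open because $X$ is smooth, see \cite[Propositions~23.11
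  and~24.4]{Sch17}. It has connected geometric fibers, and it is surjective
  because $X$ has a point over a finite extension of $K$.

  Let $K_\infty$ be the perfectoid field obtained by adjoining compatible
  $p$-power roots of a uniformizer of $K$. Its tilt is $k((t^{1/p^\infty}))$,
  with $t^\sharp$ the uniformizer. Hence $\Spd K \times_k S$ is covered by the
  perfectoid punctured open disc over $S$ with coordinate $t$. So the second map
  is also open and surjective with connected geometric fibers. The sections $t =
  \varpi^{p^m}$ for $m \in \ZZ$ prove the last assertion.

  Finally, consider an open surjection with connected geometric fibers. If its
  source is a disjoint union of two open subsheaves, then their images are open
  and have no geometric point in common, and so the images are disjoint. Thus
  the source is connected if the target is.
\end{proof}

\section{Morphisms out of rigid analytic varieties} \label{Sec:Morphisms}

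From now on, $Y$ denotes a separated analytic adic space over $\zp$.

\begin{proposition} \label{Prop:Dichotomy}
  Let $Z$ be as in \ref{Par:Settings}, let $W \subseteq Z$ be a connected open
  subsheaf, and let $f \colon W \to Y^\dia$ be a morphism of v-sheaves. Then
  either $f$ is constant, or $\sigma_Y \circ f = \sigma^{(n)}$ for some $n \in
  \ZZ$. In the arithmetic case the two alternatives exclude each other.
\end{proposition}

\begin{proof}
  Write $u = \sigma_Y \circ f$. Assume first that $u(x)$ is a Frobenius twist of
  $\sigma(x)$ for every $x \in W(C)$. The continuous function $\lambda_u /
  \lambda_\sigma$ takes values in $p^\ZZ$ on a dense subset, and hence takes
  values in $p^\ZZ \cup \lbrace \infty \rbrace$ everywhere. Each $p^n$ is
  isolated in this set, so by connectedness the function is identically $p^n$
  for one $n$. Then $u$ and $\sigma^{(n)}$ agree on $W(C)$, and they are equal
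  by \ref{Par:Separated}.

  Otherwise, there is a point $x \in W(C)$ that is off the diagonal for $u_0 =
  u(x)$. The rule
  \[
    \Spa(R, R^+) \mapsto \ker(\theta_u) \otimes_{W(R^+), \theta_{u_0}}
    \OO_{u_0}(\Spa(R, R^+))
  \]
  defines an invertible $\OO_{u_0}$-module on $W$, with a natural map to
  $\OO_{u_0}$. We view this map as a section of the dual module. It is locally
  given by $\theta_{u_0}(\xi_u)$, and so it vanishes at $x$. By
  Theorem~\ref{Thm:Sections} it is zero, which means that $u = u_0$ on all of
  $W$.

  Cover $W$ by connected open subsheaves $W^\prime$ that map into affinoid opens
  $\Spd(B, B^+) \subseteq Y^\dia$. Each $W^\prime$ has a point $x^\prime$ off
  the diagonal for $u_0$. This is Lemma~\ref{Lem:OffDiagonal} in the arithmetic
  case, and in the geometric case it holds because $\sigma$ is constant. For $b
  \in B$, the section $f^\ast b - (f^\ast b)(x^\prime)$ of $\OO_{u_0}$ vanishes
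  at $x^\prime$, and hence on $W^\prime$ by Theorem~\ref{Thm:Sections}. A map to
  $\Spd(B, B^+)$ is determined by its untilt and the pullbacks of the elements
  of $B$. So $f$ is constant on $W^\prime$, with value $f(x^\prime)$. Two of
  these open subsheaves that meet have a $C$-point in common, and therefore all
  the values agree.

  The last assertion follows from Lemma~\ref{Lem:OffDiagonal}.
\end{proof}

\begin{theorem} \label{Thm:General}
  Let $X$ be a geometrically connected seminormal rigid analytic variety over a
  nonarchimedean field $K \supseteq \qp$, and let $f \colon X^\dia \to Y^\dia$
  be a morphism of v-sheaves. Then either $f$ factors through $\Spd K$, or $f =
  g^\dia \circ \phi^n$ for a unique $n \in \ZZ$ and a unique morphism $g \colon
  X \to Y$.
\end{theorem}

\begin{proof}
  Let $C$ be the tilt of a completed algebraic closure of $K$, let $X^\prime$ be
  the reduction of the base change of $X$ to this closure, and let $f^\prime$ be
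  the pullback of $f$ to $X^{\prime\dia} = X^\dia \times_{\Spd K} \Spa C$. The
  irreducible components $X_j$ of $X^\prime$ form a locally finite closed cover,
  and the smooth locus of $X^\prime$ meets each $X_j$ in a connected dense open
  subset, see \cite[Section~2.2]{Con99}. We apply
  Proposition~\ref{Prop:Dichotomy} to these subsets and pass to the closure
  using \ref{Par:Separated}. For each $j$, exactly one of the following holds on
  $X_j^\dia$:
  \begin{enumerate}
    \item we have $\sigma_Y \circ f^\prime = \sigma_{X^\prime}^{(n_j)}$ for an
      integer $n_j$,
    \item the map $f^\prime$ is constant with value $y_j$, and $\sigma_Y(y_j)$
      is not a Frobenius twist of $\sigma_{X^\prime}$.
  \end{enumerate}
  Both the alternative and the value $n_j$ or $y_j$ can be read off from any
  $C$-point of $X_j^\dia$. Components that meet have a $C$-point in common, and
  $X^\prime$ is connected. Therefore these data do not depend on $j$.

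  In case (1), the map $f \circ \phi^{-n}$ lies over $\Spd \zp$, and
  Theorem~\ref{Thm:FullFaith} provides a unique $g$. The integer $n$ is unique
  by \ref{Par:Radius}. In case (2), the two pullbacks of $f$ to $X^\dia
  \times_{\Spd K} X^\dia$ agree after the v-cover $\Spa C \to \Spd K$, and hence
  agree. So $f$ descends along the v-cover $X^\dia \to \Spd K$.
\end{proof}

\begin{corollary} \label{Cor:Reconstruction}
  Let $X$ be as in Theorem~\ref{Thm:General} and of positive dimension. Let
  $X^\prime$ be a seminormal rigid analytic variety over any nonarchimedean
  field $K^\prime$. Then every isomorphism $X^\dia \cong X^{\prime\dia}$ is of
  the form $g^\dia \circ \phi^n$ for an isomorphism of adic spaces $g \colon X
  \cong X^\prime$. In particular, if there is one, then $K^\prime$ has
  characteristic zero.
\end{corollary}

\begin{proof}
  The map $X^\dia \to \Spd K$ is not injective, so an isomorphism cannot factor
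  through it. It is therefore $g^\dia \circ \phi^n$ for a morphism $g \colon X
  \to X^\prime$, whose existence forces $K^\prime \supseteq \qp$. The inverse of
  $g^\dia$ lies over $\Spd \zp$, and by Theorem~\ref{Thm:FullFaith} it comes
  from an inverse of $g$.
\end{proof}

\begin{theorem} \label{Thm:Discrete}
  Let $X$ be as in Theorem~\ref{Thm:General}, and assume that $K$ is discretely
  valued with perfect residue field $k$. Then every morphism $f \colon X^\dia
  \to Y^\dia$ is equal to $g^\dia \circ \phi^n$ for a unique pair $(n, g)$.
\end{theorem}

\begin{proof}
  Uniqueness follows from \ref{Par:Radius} and Theorem~\ref{Thm:FullFaith}. For
  existence, Theorem~\ref{Thm:General} reduces us to $X = \Spa K$, which is a
  $W(k)$-variety. Let $C$ be a completed algebraic closure of $k((t))$. Then $Z
  = \Spd K \times_k \Spa C$ is connected by Lemma~\ref{Lem:Connected}, and both
  of its projections are v-covers. We apply Proposition~\ref{Prop:Dichotomy} to
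  $f \circ \pr_1$. If its untilt is $\sigma^{(n)}$, then $\sigma_Y \circ f =
  \sigma_X^{(n)}$, and we conclude by Theorem~\ref{Thm:FullFaith}.

  It remains to exclude the possibility that $f \circ \pr_1 = y \circ \pr_2$ for
  some $y \colon \Spa C \to Y^\dia$. The substitution $t \mapsto t^p$ extends to
  a continuous $k$-automorphism $\tau$ of $C$ with $\abs{\tau(x)} = \abs{x}^p$.
  As $f \circ \pr_1$ is invariant under $\mathrm{id} \times \tau$, the point $y$
  is invariant under $\tau$. Write $y$ as an untilt $C^\sharp$ together with a
  continuous homomorphism $B \to C^\sharp$ from a Tate ring. Invariance means
  that $\tau$ untilts to an automorphism of $C^\sharp$ fixing the image of $B$.
  This automorphism raises absolute values to the $p$-th power, and so it cannot
  fix the image of a pseudo-uniformizer of $B$.
\end{proof}

\section{Morphisms out of products} \label{Sec:Products}

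We fix a perfect field $k$ of characteristic $p$. The first step is to let the
geometric point in Proposition~\ref{Prop:Dichotomy} vary.

\begin{proposition} \label{Prop:Families}
  Let $X$ be a $W(k)$-variety, let $S$ be a connected v-sheaf over $\Spd k$, and
  let $f \colon X^\dia \times_k S \to Y^\dia$ be a morphism of v-sheaves. Then
  either $f$ factors through $S$, or $\sigma_Y \circ f = \sigma_X^{(n)} \circ
  \pr_1$ for some $n \in \ZZ$.
\end{proposition}

\begin{proof}
  Write $u = \sigma_Y \circ f$ and $\sigma = \sigma_X \circ \pr_1$, and let
  $\pi$ be the projection to $S$. Its geometric fibers are connected by
  Lemma~\ref{Lem:Connected}. According to Proposition~\ref{Prop:Dichotomy}, on
  each of them either $f$ is constant or $u = \sigma^{(n)}$ for a unique $n$,
  but not both. In the second case we say that the geometric point has type $n$.
  This does not change under extension of the field.

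  We claim that the points of type $n$ form an open and closed subsheaf $S_n
  \subseteq S$. To check this, we may pull back to an affinoid perfectoid space,
  which we again call $S$, and choose a pseudo-uniformizer on it. Let $S_n
  \subseteq \abs{S}$ be the set of points whose rank one generization has type
  $n$. On the fiber of $\abs{\pi}$ over a point of $S_n$, we have $\lambda_u =
  p^n \lambda_\sigma$. Over a point that lies in none of the $S_m$, the function
  $\lambda_u$ is constant. Since $\lambda_\sigma$ is not constant on any fiber,
  the complement of $S_n$ is
  \[
    \pi(\lbrace \lambda_u \neq p^n \lambda_\sigma \rbrace),
  \]
  which is open by Lemma~\ref{Lem:Connected}. Next, let $O$ be the open set on
  which $p^{n-1/2} < \lambda_u / \lambda_\sigma < p^{n+1/2}$. We have
  \[
    S_n = \pi(O \cap \lbrace \lambda_\sigma < 1 \rbrace) \cap \pi(O \cap \lbrace
    \lambda_\sigma > p \rbrace).
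  \]
  Indeed, a fiber over $S_n$ meets both subsets by Lemma~\ref{Lem:Connected},
  and a fiber over $S_m$ for $m \neq n$ misses $O$. A fiber on which $\lambda_u$
  is constant cannot meet both, because $\lambda_u < p^{n+1/2}$ on the first
  subset and $\lambda_u > p^{n+1/2}$ on the second. So $S_n$ is open as well,
  and the claim is proved.

  We return to the original connected $S$. If $S = S_n$ for some $n$, then $u$
  and $\sigma^{(n)}$ agree at all geometric points, and hence are equal.
  Otherwise every $S_n$ is empty, and $f$ is constant on each geometric fiber.
  The two pullbacks of $f$ to $X^\dia \times_k X^\dia \times_k S$ then agree at
  all geometric points, and they are equal by \ref{Par:Separated}. Therefore $f$
  descends along the v-cover $\pi$.
\end{proof}

\begin{theorem} \label{Thm:Products}
  Let $X_1, \dotsc, X_r$ be $W(k)$-varieties, where $r \ge 1$. Every morphism of
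  v-sheaves
  \[
    f \colon X_1^\dia \times_k \dotsb \times_k X_r^\dia \to Y^\dia
  \]
  is equal to $g^\dia \circ \phi^n \circ \pr_i$ for a unique triple $(i, n, g
  \colon X_i \to Y)$.
\end{theorem}

\begin{proof}
  Write $\sigma_i = \sigma_{X_i} \circ \pr_i$. For $i \neq j$, the untilt
  $\sigma_j$ is constant on the geometric fibers of the projection that omits
  the $i$-th factor, while $\sigma_i$ is not, by Lemma~\ref{Lem:OffDiagonal}.
  Together with \ref{Par:Radius}, this shows that the untilts $\sigma_i^{(n)}$
  are pairwise distinct. So $f$ determines $i$ and $n$, and then it determines
  $g$ because $\pr_i$ is a v-cover.

  We prove existence by induction on $r$, the case $r = 1$ being
  Theorem~\ref{Thm:Discrete}. Let $r \ge 2$. The product of any $r - 1$ of the
  factors is connected by Lemma~\ref{Lem:Connected}. We can thus apply
  Proposition~\ref{Prop:Families} once with $X = X_1$ and once with $X = X_2$.
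  As $\sigma_Y \circ f$ cannot be a Frobenius twist of both $\sigma_1$ and
  $\sigma_2$, the map $f$ factors through a product of $r - 1$ factors.
\end{proof}

\begin{corollary} \label{Cor:Factorization}
  Let $X_1, \dotsc, X_r$ and $X_1^\prime, \dotsc, X_s^\prime$ be
  $W(k)$-varieties, and let
  \[
    f \colon X_1^\dia \times_k \dotsb \times_k X_r^\dia \xrightarrow{\cong}
    X_1^{\prime\dia} \times_k \dotsb \times_k X_s^{\prime\dia}
  \]
  be an isomorphism of v-sheaves. Then $r = s$, and there are a permutation $w$,
  integers $n_j$, and isomorphisms of adic spaces $g_j \colon X_{w(j)} \cong
  X_j^\prime$ such that $\pr_j \circ f = g_j^\dia \circ \phi^{n_j} \circ
  \pr_{w(j)}$. In particular, the automorphism group of $(\Spd \qp)^r$ is $\ZZ^r
  \rtimes S_r$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{Thm:Products} to the components of $f$ and of $f^{-1}$. Its
  uniqueness statement, applied to the components of $f \circ f^{-1}$ and
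  $f^{-1} \circ f$, shows that the resulting maps of index sets are mutually
  inverse, and so are the resulting morphisms of adic spaces. For the last
  assertion, take $k = \fp$ and note that the identity is the only endomorphism
  of $\Spa \qp$.
\end{proof}

We end with a local statement. The failure of representability for a particular
family over a product is noted in \cite[Remark~10.3]{Kim25}.

\begin{corollary} \label{Cor:NotRepresentable}
  Let $X_1, \dotsc, X_r$ be $W(k)$-varieties, where $r \ge 2$. Then no nonempty
  open subsheaf $W \subseteq X_1^\dia \times_k \dotsb \times_k X_r^\dia$ is
  isomorphic to the diamond of an analytic adic space over $\zp$.
\end{corollary}

\begin{proof}
  Suppose that $f \colon W \cong Y^\dia$ is an isomorphism. After shrinking, $Y$
  is affinoid and hence separated. Let $x \colon \Spa C \to W$ be a geometric
  point. Varying the $i$-th coordinate of $x$ gives an open subsheaf of
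  $X_i^\dia \times_k \Spa C$, and we let $W_i$ be its connected component
  through $x$. It has infinitely many $C$-points by \ref{Par:Charts}, and they
  have distinct images under $f$. So $f$ is not constant on $W_i$, and
  Proposition~\ref{Prop:Dichotomy} shows that $\sigma_Y(f(x))$ is a Frobenius
  twist of $\sigma_i(x)$. Thus $\sigma_1$ and $\sigma_2$ are Frobenius twists of
  each other at every geometric point of $W$. Since $\sigma_2$ is constant on
  $W_1$, this contradicts Lemma~\ref{Lem:OffDiagonal}.
\end{proof}

\end{document}
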